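\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title{Closed sets without nearest points in reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1989 Borwein and Fitzpatrick asked whether a nonempty proper closed subset of a reflexive Banach space can fail to contain a nearest point to any point outside it. We show that it can. Every infinite-dimensional Banach space contains such a set after an arbitrarily small change of the norm. In a separable reflexive space the norm can be taken strictly convex and Fr\'echet smooth, and the complement of the set can be taken bounded. In $\ell_2$ there is also an example with $C^\infty$ boundary and hypomonotone normal cone, which is proximally smooth for the Euclidean norm.
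\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ stands for a real Banach space and $X^*$ for its dual; their pairing is written $\bra p,x\ket$. The word \emph{ball} means a closed ball $B_r(c)$ of radius $r>0$ about a point $c$. For a nonempty set $A\subset X$ we put
$$
\dist(x,A)=\inf_{a\in A}\norm{x-a},\qquad P_A(x)=\{a\in A:\ \norm{x-a}=\dist(x,A)\}.
$$
The elements of $P_A(x)$ are the \emph{nearest points} to $x$ in $A$.

\begin{definition}
A closed set $A$ with $\emptyset\ne A\ne X$ is \emph{antiproximinal} if $P_A(x)=\emptyset$ for every $x\notin A$.
\end{definition}

Thus no ball touches an antiproximinal set from the outside. By James' theorem every nonreflexive space contains an antiproximinal hyperplane, and Edelstein and Thompson \cite{ET} found a bounded convex antiproximinal body in $c_0$. In reflexive spaces nearest points are much harder to avoid. Stechkin \cite{St} showed that, for a nonempty closed subset of a uniformly convex space, a generic point has a nearest point. The exact scope of this phenomenon was found by Lau \cite{Lau} and Konyagin \cite{Kon}. Recall that a norm has the \emph{Kadec--Klee property} if weakly convergent sequences in its unit sphere, with limit in the sphere, converge in norm.

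\begin{known}\label{LK}
The following conditions are equivalent:
\begin{enumerate}
\item $X$ is reflexive and its norm has the Kadec--Klee property;
\item for every nonempty closed $A\subset X$ the set $\{x: P_A(x)\neq\emptyset\}$ is dense in $X$.
\end{enumerate}
\end{known}

So, without the Kadec--Klee property, nearest points may be absent for all $x$ in some open set. This says nothing about the remaining points $x$, in particular about those very close to $A$. Borwein and Fitzpatrick singled out the following as the main open question of their paper \cite{BF}.

\begin{problem}
Let $A$ be a nonempty proper closed subset of a reflexive space. Is $\bigcup_{x\notin A}P_A(x)$ dense in the boundary of $A$? Is this union at least nonempty?
\end{problem}

They obtained positive answers for certain spaces without the Kadec--Klee property and, in every reflexive space, for complements of disjoint unions of open convex sets. Later discussions can be found in \cite{Bor} and \cite{BG}. To our knowledge both questions have remained open, even for equivalent norms on $\ell_2$. They are basic for proximal analysis, which builds its normals from nearest points; see \cite{BS}.

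It is useful to compare touching balls with another kind of normals.

\begin{definition}
The (Fr\'echet) \emph{normal cone} $N(a,A)$ at $a\in A$ consists of all $p\in X^*$ such that $\bra p,a'-a\ket\le o(\norm{a'-a})$ as $a'\to a$, $a'\in A$. It is \emph{hypomonotone with constant $R>0$} if
\begin{equation}\label{hypo}
\bra p'-p,\,a'-a\ket\ge-\frac{\norm{a'-a}^2}{R}
\end{equation}
for all $a,a'\in A$ and all unit functionals $p\in N(a,A)$, $p'\in N(a',A)$.
\end{definition}

A closed set is \emph{proximally smooth with constant $R$} if its distance function is continuously differentiable at the points where it takes values in $(0,R)$. The next result goes back to \cite{CSW} and \cite{PRT}; in this form it is quoted in \cite{Iv}.

\begin{known}\label{Hilb}
A closed subset of a Hilbert space is proximally smooth with constant $R$ if and only if its normal cone is hypomonotone with constant $R$. In this case every point at distance less than $R$ from the set has exactly one nearest point in it.
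\end{known}

G.\,M.~Ivanov \cite{Iv} identified what happens to this equivalence in a uniformly convex and uniformly smooth space. The normal cone is insensitive to renorming, whereas a ball can touch a set only if it is curved at least as strongly as the set. Accordingly, an inequality of type \eqref{hypo} forces proximal smoothness only when its remainder term is dominated by the modulus of convexity. His counterexamples are cylinders over curved planar sets, placed against a flatter part of the sphere.

Such a cylinder defeats a ball of one radius at one point. In this paper we too exploit flatness of the sphere, to defeat balls at all points and all radii at once, and so answer both questions of the Problem in the negative.

\section{Main results}

We call a norm $\tn{\cdot}$ \emph{$\e$-close} to $\norm{\cdot}$ if $(1+\e)^{-1}\norm{x}\le\tn{x}\le(1+\e)\norm{x}$ for all $x$. A norm is \emph{Fr\'echet smooth} if it is Fr\'echet differentiable away from the origin. It is \emph{$2$-smooth} if its modulus of smoothness
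$$
\rho(t)=\sup\Bigl\{\frac{\tn{x+h}+\tn{x-h}}2-1:\ \tn{x}=1,\ \tn{h}=t\Bigr\}
$$
is bounded by a constant multiple of $t^2$.

\begin{theorem}\label{T1}
Let $X$ be an infinite-dimensional Banach space and $\e>0$. There is a norm, $\e$-close to the given one, in which $X$ contains an antiproximinal set.
\end{theorem}

Any reflexive $X$ now gives a counterexample to the Problem. Since closed subsets of finite-dimensional spaces always contain nearest points, we also obtain a characterization.

\begin{corollary}
A Banach space is finite-dimensional if and only if it contains no antiproximinal set in any equivalent norm.
\end{corollary}

The next two theorems show that neither the norm nor the set has to be irregular.

\begin{theorem}\label{T2}
Let $X$ be infinite-dimensional, separable and reflexive, and let $\e>0$. There are a strictly convex, Fr\'echet smooth norm $\tn{\cdot}$, $\e$-close to the given one, and a set $A$, antiproximinal in this norm, such that
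$$
\{x:\tn{x}<1\}\subset X\setminus A\subset\{x:\tn{x}<1+\e\}.
$$
\end{theorem}

Coordinates in $\ell_2$ and $c_0$ are numbered from $0$.

\begin{theorem}\label{T3}
Let $\e>0$ and $R>0$. There are a strictly convex, $2$-smooth norm $\tn{\cdot}$ on $\ell_2$, $\e$-close to the Euclidean norm, and a $C^\infty$ function $G:\ell_2\to\R$ with the following properties. The function $G$ does not depend on $x_0$, it is bounded together with its derivatives of every order, and the set $A=\{x: x_0\ge G(x)\}$
\begin{enumerate}
\item is antiproximinal in the norm $\tn{\cdot}$;
\item satisfies \eqref{hypo} in both norms, and so is proximally smooth with constant $R$ in the Euclidean norm.
\end{enumerate}
\end{theorem}

The same construction makes a proximal mapping empty at every point.

\begin{corollary}\label{C2}
For the norm of Theorem \ref{T3} there is a Lipschitz $C^\infty$ function $f$ with Lipschitz derivative such that $f+\lambda\tn{\cdot-y}^2$ has no local minimum for any $y\in\ell_2$ and $\lambda>0$.
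\end{corollary}

\begin{remark}
In a reflexive space several natural strengthenings are impossible. By Theorem \ref{LK} the norm cannot have the Kadec--Klee property, so it cannot be locally uniformly convex. By \cite{BF} the complement of $A$ cannot be convex. Finally, $A$ cannot be bounded. Otherwise its closed convex hull, being weakly compact, would have a point $a$ strongly exposed by a unit functional $p$. Then $a\in A$, and $a\in P_A(a+u)$ for any unit vector $u$ with $\bra p,u\ket=1$. We do not know whether separability can be dropped from Theorem \ref{T2}.
\end{remark}

The plan is to give the unit sphere flat faces of finite codimension, and then to build a function that attains its minimum on no ball. This function is a series of positive terms, each locally depending on finitely many coordinates. A move along a face can almost annihilate a tail of the series without increasing the earlier terms. The difficulty is that the faces shrink as more coordinates have to be kept fixed. We overcome it by letting the earlier terms determine the scale of the later ones.

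Some ingredients are classical. Destroying nearest points by a noncompact sequence in the sphere is Konyagin's idea. Slightly inflated finite-rank seminorms are a usual tool of polyhedral renorming (compare \cite{DFH}). Products of cut-off functions of the coordinates are the usual source of smooth functions on $c_0$, and smoothing a norm by infimal convolution is also standard; see \cite{DGZ}.

\section{Preliminaries}

We use the Josefson--Nissenzweig theorem \cite[Ch.~XII]{Di}, which is elementary for reflexive spaces.

\begin{known}\label{JN}
The dual of an infinite-dimensional Banach space contains a weak$^*$ null sequence of unit functionals.
\end{known}

The following two facts can be found in \cite[Ch.~I, II]{DGZ}; the second is due to \v{S}mulian.

\begin{known}\label{Sm}
\begin{enumerate}
\item Every separable reflexive space has an equivalent norm that is strictly convex and Fr\'echet smooth.
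\item If a norm is Fr\'echet differentiable at $x\ne0$, then every sequence of unit functionals $F_k$ with $\bra F_k,x\ket\to\norm{x}$ converges in norm.
\end{enumerate}
\end{known}

All our sets are produced by the next observation.

\begin{lemma}\label{Llevel}
Let a continuous function $f:X\to\R$ attain its minimum on no ball. Then every set $A=\{x:f(x)\le t\}$ other than $\emptyset$ and $X$ is antiproximinal.
\end{lemma}

\begin{proof}
Suppose that $y\notin A$ and $c\in P_A(y)$, and put $r=\norm{c-y}>0$. Then $f>t$ in the interior of $B_r(y)$. Hence $f\ge t\ge f(c)$ on $B_r(y)$, so the minimum over this ball is attained at $c$.
\end{proof}

Let $(\f_n)_{n\ge0}$ be a weak$^*$ null sequence in $X^*$. We associate with it a bounded operator and a decreasing chain of subspaces:
$$
T:X\to c_0,\quad Tx=(\bra\f_n,x\ket)_{n\ge0},\qquad L_N=\bigcap_{j=0}^N\ker\f_j .
$$
For $u\in c_0$ we write $\pi_Nu=(u_0,\dots,u_N,0,0,\dots)$.

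\begin{definition}\label{Dflat}
An equivalent norm on $X$ is \emph{flat along $(\f_n)$} if there are numbers $\gamma_N\in(0,\frac12]$, $\gamma_N\to0$, with the following property. For every $x$ of norm less than $1$ and every $N\ge0$ there exist arbitrarily large indices $n$ for which some $x'$ of norm at most $1$ satisfies
$$
x'-x\in L_N,\qquad |\bra\f_n,x'\ket|\ge\gamma_N .
$$
\end{definition}

\begin{lemma}\label{Lspike}
Suppose that $\norm{\f_n}=1$ for all $n$, and fix $M\ge0$. For every sufficiently large $n$ there is a unit vector $z\in L_M$ with $\bra\f_n,z\ket\ge\frac13$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the norm of the restriction of $\f_n$ to $L_M$ equals $\norm{\f_n-s_n}$ for some $s_n\in\Lin\{\f_0,\dots,\f_M\}$, and $\norm{s_n}\le2$. Let $d$ be the lower limit of these norms. Pass to a subsequence along which they tend to $d$ and $s_n$ tends to some $s$. Since $\f_n-s_n\to-s$ weak$^*$, we have $\norm{s}\le d$. Therefore
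$$
1\le\norm{\f_n-s_n}+\norm{s_n}\to d+\norm{s}\le2d,
$$
and $d\ge\frac12$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent{\bf Auxiliary results}

We begin with the norm. Let $(\f_n)$ be a weak$^*$ null sequence of unit functionals and let $\delta\in(0,\frac14]$. Put
$$
q_N(x)=\dist(x,L_N),\qquad r_N=1-\delta2^{-N},
$$
\begin{equation}\label{norm1}
|x|=\max\Bigl\{\norm{x},\ \sup_{N\ge0}\frac{q_N(x)}{r_N}\Bigr\}.
\end{equation}
The $q_N$ are seminorms and $q_0\le q_1\le\dots\le\norm{\cdot}$. So $|\cdot|$ is a norm, and
\begin{equation}\label{equiv1}
\norm{x}\le|x|\le(1-\delta)^{-1}\norm{x}.
\end{equation}

\begin{lemma}\label{Lnorm}
\begin{enumerate}
\item If $|x|\le t$, $v\in x+L_N$ and $\norm{v}\le t\,r_{N+1}$, then $|v|\le t$.
\item The norm $|\cdot|$ is flat along $(\f_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\le N$ we have $q_j(v)=q_j(x)\le tr_j$. For $j>N$ we have $q_j(v)\le\norm{v}\le tr_j$. Also $\norm{v}\le t$.

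(2) Let $|x|<1$. Then $q_N(x)<r_N$, so there is $\tilde x\in x+L_N$ with $\norm{\tilde x}\le r_N$. For large $n$ take $z\in L_N$ from Lemma \ref{Lspike}. Both vectors $x'=\tilde x\pm\delta2^{-N-1}z$ satisfy $\norm{x'}\le r_{N+1}$, and hence $|x'|\le1$ by (1). For one of them $|\bra\f_n,x'\ket|\ge\delta2^{-N-1}/3$. We take this number as $\gamma_N$.
\end{proof}

Next we construct the function. It depends only on a sequence $\gamma_n\in(0,\frac12]$. Fix an even $C^\infty$ function $\zeta:\R\to[0,1]$, nondecreasing on $[0,\infty)$, such that $\zeta(t)=0$ for $|t|\le\frac12$ and $\zeta(t)=1$ for $|t|\ge1$. Fix also a $C^\infty$ function $\omega\ge0$ with support in $(\frac12,1)$ and integral $1$. For $u\in c_0$ and $t>0$ define
$$
Q(u)=\prod_{n\ge1}\bigl(1-(1-\gamma_n)\zeta(u_n)\bigr),\qquad
\Phi(t,u)=e^{-2/t}\int_{1/2}^1\omega(s)\,Q\Bigl(\frac{u}{st}\Bigr)\,ds .
$$
Near any point of $c_0$, all but finitely many factors of $Q$ are identically $1$. Thus $Q$ and $\Phi$ are positive, and locally they are smooth functions of finitely many variables. The averaging in $s$ will matter only for Theorem \ref{T3}. Finally, put
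\begin{equation}\label{defg}
\tau_0(u)=1,\qquad\tau_{k+1}(u)=\Phi(\tau_k(u),u),\qquad g(u)=\sum_{k\ge1}\tau_{2k}(u).
\end{equation}
Note that only the even terms enter the sum, and that $g$ does not depend on $u_0$.

\begin{lemma}\label{Ltau}
The functions $\tau_k$ are continuous on $c_0$ and have the following properties.
\begin{enumerate}
\item[(a)] $0<\tau_{k+1}\le\tau_k/4$. In particular, $\tau_k\le4^{-k}$, the function $g$ is continuous, and $0<g<1$.
\item[(b)] If $|v_n|\ge|u_n|$ for all $n$, then $\tau_k(v)\le\tau_k(u)$ for all $k$.
\item[(c)] If $k\ge1$ and $|u_n|\le\tau_{k-1}(u)/4$ for all $n>N$, then $\tau_j(\pi_Nu)=\tau_j(u)$ for all $j\le k$.
\item[(d)] If $n\ge1$ and $|u_n|\ge\tau_k(u)$, then $\tau_{k+1}(u)\le\gamma_n\tau_k(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity follows by induction, and (a) follows from $0<\Phi(t,u)\le e^{-2/t}\le t/4$.

The function $\Phi(t,u)$ is nondecreasing in $t$ and does not increase when the moduli of the coordinates of $u$ increase. This gives (b) by induction on $k$.

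If $|u_n|\le t/4$ for all $n>N$, then $\zeta(u_n/(st))=0$ for these $n$ and all $s\in[\frac12,1]$. Hence $\Phi(t,\pi_Nu)=\Phi(t,u)$. Under the assumption of (c) this applies successively to $t=\tau_0(u),\dots,\tau_{k-1}(u)$, which proves (c).

If $|u_n|\ge t$, then the $n$th factor of $Q(u/(st))$ equals $\gamma_n$ for all $s\in[\frac12,1]$. Hence $\Phi(t,u)\le\gamma_nt$, which proves (d).
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{Lkey}
Let the norm of $X$ be flat along $(\f_n)$ with constants $\gamma_n$, and let $g$ be defined by \eqref{defg} with these constants. Then for every $\eta>0$ and every $p\in\Lin\{\f_n:n\ge0\}$ the function
$$
f(x)=\eta\,g(Tx)-\bra p,x\ket
$$
attains its minimum on no ball.
\end{lemma}

\begin{proof}
Let $c\in B_r(y)$ and $u=Tc$. We shall find a point of $B_r(y)$ at which $f$ is smaller than $f(c)$.

\emph{Step 1: the coordinates to be kept.} Take $N_0$ with $p\in\Lin\{\f_0,\dots,\f_{N_0}\}$, and then $k\ge1$ with $16^{-k}<r\gamma_{N_0}/2$. Since $u\in c_0$, the number
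$$
N=\max\bigl(\{N_0\}\cup\{n:\ |u_n|>\tau_{2k-1}(u)/4\}\bigr)
$$
is finite. By Lemma \ref{Ltau}(c),
\begin{equation}\label{k1}
\tau_j(\pi_Nu)=\tau_j(u)\qquad(j\le2k).
\end{equation}
We claim that
\begin{equation}\label{k2}
\tau_{2k+1}(\pi_Nu)<r\gamma_N/2 .
\end{equation}
If $N=N_0$, this follows from (a) and the choice of $k$. If $N>N_0$, then
$$
|u_N|>\tau_{2k-1}(u)/4\ge\tau_{2k}(u)=\tau_{2k}(\pi_Nu).
$$
So (d), applied to $\pi_Nu$, gives $\tau_{2k+1}(\pi_Nu)\le\gamma_N16^{-k}<r\gamma_N/2$.

\emph{Step 2: passage to the open ball.} Put $\alpha=\tau_{2k+2}(u)>0$. By \eqref{k1},
$$
\eta\sum_{j=1}^k\tau_{2j}(\pi_NTc)-\bra p,c\ket\le f(c)-\eta\alpha .
$$
With $k$ and $N$ fixed, the left-hand sides of this inequality and of \eqref{k2} are continuous functions of $c$. Hence there is a point $c_1$ with $\norm{c_1-y}<r$ such that $u'=\pi_NTc_1$ satisfies
\begin{equation}\label{k3}
\tau_{2k+1}(u')<\frac{r\gamma_N}2,\qquad
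\eta\sum_{j=1}^k\tau_{2j}(u')-\bra p,c_1\ket<f(c)-\frac{\eta\alpha}2 .
\end{equation}

\emph{Step 3: a move along the face.} Apply Definition \ref{Dflat} to $x=(c_1-y)/r$ and $N$. We may take the index $n>N$ so large that
$$
|\bra\f_n,y\ket|\le r\gamma_N/2,\qquad\gamma_n<\alpha/2 .
$$
For the resulting vector $x'$ put $c_2=y+rx'$ and $v=Tc_2$. Then $c_2\in B_r(y)$ and $c_2-c_1\in L_N$. Consequently
$$
\bra p,c_2\ket=\bra p,c_1\ket,\qquad\pi_Nv=u',\qquad|v_n|\ge r\gamma_N/2 .
$$
By (b) we have $\tau_j(v)\le\tau_j(u')$ for all $j$. In particular, $|v_n|\ge\tau_{2k+1}(v)$ by the first inequality in \eqref{k3}. Now (a) and (d) yield
$$
\sum_{j>k}\tau_{2j}(v)\le2\tau_{2k+2}(v)\le2\gamma_n\tau_{2k+1}(v)\le\gamma_n<\frac\alpha2 .
$$
Together with the second inequality in \eqref{k3}, this gives
$$
f(c_2)<\eta\sum_{j=1}^k\tau_{2j}(u')-\bra p,c_1\ket+\frac{\eta\alpha}2<f(c).\qedhere
$$
\end{proof}

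\noindent{\bf Proof of the main assertion}

Take $(\f_n)$ from Theorem \ref{JN}, and choose $\delta\in(0,\frac14]$ with $(1-\delta)^{-1}\le1+\e$. By \eqref{equiv1} and Lemma \ref{Lnorm}, the norm \eqref{norm1} is $\e$-close to the given one and flat along $(\f_n)$. Let
$$
A=\{x\in X:\ g(Tx)-\bra\f_0,x\ket\le0\}.
$$
Since $0<g<1$, this set contains every $x$ with $\bra\f_0,x\ket\ge1$ and does not contain the origin. By Lemmas \ref{Lkey} and \ref{Llevel} it is antiproximinal in the norm $|\cdot|$. \qed

\section{Proof of Theorem \ref{T2}}

\noindent{\bf Auxiliary results}

We first improve the norm \eqref{norm1} without losing flatness. Assume that $X$ is reflexive, that $\norm{\cdot}$ is strictly convex, and that the weak$^*$ null unit functionals $\f_n$ separate the points of $X$. Let $\norm{\cdot}_0$ be an equivalent strictly convex, Fr\'echet smooth norm, scaled so that $\norm{w}\le\delta\norm{w}_0$ for all $w$. Define
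$$
\nu(b)^2=|b|^2+\delta\sum_{j\ge0}2^{-j}q_j(b)^2,\qquad
\tn{x}^2=\min_{b+w=x}\bigl(\nu(b)^2+\norm{w}_0^2\bigr).
$$
The minimum exists by reflexivity. Both $\nu$ and $\tn{\cdot}$ are norms. Using $\norm{b+w}\le\nu(b)+\delta\norm{w}_0$ and $\tn{x}\le\nu(x)$, we get
\begin{equation}\label{equiv2}
(1+\delta^2)^{-1/2}\norm{x}\le\tn{x}\le\bigl((1-\delta)^{-2}+2\delta\bigr)^{1/2}\norm{x}.
\end{equation}

\begin{lemma}\label{Lreg}
The norm $\tn{\cdot}$ is strictly convex, Fr\'echet smooth and flat along $(\f_n)$. If $\norm{\cdot}_0$ comes from an inner product, then $\tn{\cdot}$ is $2$-smooth.
\end{lemma}

\begin{proof}
\emph{Strict convexity.} A quotient of a reflexive strictly convex space is strictly convex. Hence $q_j^2$ is strictly convex along every line whose direction is not in $L_j$. Since $\bigcap_jL_j=\{0\}$, the function $\nu^2$ is strictly convex. Thus $\nu(b)^2+\norm{w}_0^2$ is strictly convex on $X\times X$. Averaging optimal decompositions of two distinct points shows that $\tn{\cdot}^2$ is strictly convex.

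\emph{Smoothness.} Let $x=b+w$ be an optimal decomposition. Using the decompositions $x\pm h=b+(w\pm h)$, we obtain
$$
\tn{x+h}^2+\tn{x-h}^2-2\tn{x}^2\le\norm{w+h}_0^2+\norm{w-h}_0^2-2\norm{w}_0^2 .
$$
The right-hand side is $o(\norm{h})$, so the convex function $\tn{\cdot}^2$ is Fr\'echet differentiable at $x$. In the inner product case the right-hand side equals $2\norm{h}_0^2$, which gives $\rho(t)\le Ct^2$.

\emph{Flatness.} Let $\tn{x}<1$, and let $x=b+w$ be an optimal decomposition. Fix $N$ and put $t=|b|<1$ and $s=\delta2^{-N-3}$. We show that $\gamma_N=s/4$ is suitable.

Suppose first that $t<\frac14$. Then $\norm{x}\le\frac14+\delta\le\frac12$. For large $n$ take $z\in L_N$ from Lemma \ref{Lspike} and put $x'=x+sz$. Then $\norm{x'}\le\frac{17}{32}$. The upper constant in \eqref{equiv2} is less than $\frac85$, so $\tn{x'}\le1$. Moreover, $\bra\f_n,x'\ket\ge s/3-|\bra\f_n,x\ket|\ge s/4$ if $n$ is large.

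Suppose now that $t\ge\frac14$. By reflexivity there is $\tilde b\in b+L_N$ with $\norm{\tilde b}=q_N(b)\le tr_N$. Then
\begin{equation}\label{qmon}
q_j(\tilde b)\le q_j(b)\qquad\text{for all }j .
\end{equation}
Indeed, equality holds for $j\le N$, and for $j>N$ we have $q_j(\tilde b)\le\norm{\tilde b}=q_N(b)\le q_j(b)$.

Choose $M\ge N$ with $\tn{x}^2+\delta2^{-M}\le1$. For large $n$ take $z\in L_M$ from Lemma \ref{Lspike} and put $b'=\tilde b+sz$. Since $s\le t(r_{N+1}-r_N)$, we have $\norm{b'}\le tr_{N+1}$. So $|b'|\le|b|$ by Lemma \ref{Lnorm}(1). For $j\le M$ we have $q_j(b')=q_j(\tilde b)\le q_j(b)$ by \eqref{qmon}, and for $j>M$ we have $q_j(b')\le1$. Therefore
$$
\nu(b')^2\le\nu(b)^2+\delta2^{-M}.
$$
The vector $x'=b'+w$ thus satisfies $\tn{x'}\le1$ and $x'-x\in L_N$. Finally, $\bra\f_n,x'\ket\ge s/3-|\bra\f_n,\tilde b+w\ket|\ge s/4$ if $n$ is large.
\end{proof}

\noindent{\bf Proof of the main assertion}

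Take $\norm{\cdot}_0$ from Theorem \ref{Sm}(1). After adding a small multiple of $\norm{\cdot}_0^2$ to $\norm{\cdot}^2$, we may assume that $\norm{\cdot}$ is strictly convex.

The space $X^*$ is separable. Let $(\xi_n)_{n\ge0}$ be a weak$^*$ null sequence of unit functionals, and let $(\chi_n)_{n\ge0}$ be dense in the unit ball of $X^*$. Put $\f_{2n}=\xi_n$, and let $\f_{2n+1}$ be the normalization of $\xi_n+2^{-n-1}\chi_n$. Then $(\f_n)$ is weak$^*$ null, and its linear span $E$ is dense in $X^*$.

Apply Lemma \ref{Lreg} with $\norm{\cdot}_0$ suitably rescaled and $\delta$ so small that, by \eqref{equiv2}, the norm $\tn{\cdot}$ is as close to the original one as required. From now on, balls and norms of functionals refer to $\tn{\cdot}$.

Choose $\beta\in(0,1)$ with $(1+\beta)/(1-\beta)<1+\e$. Let $\{F_i\}_{i\ge1}$ be a maximal family of unit functionals from $E$ with mutual distances at least $\beta$; it is countable because $X^*$ is separable. Maximality and the density of $E$ imply that
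\begin{equation}\label{net}
(1-\beta)\tn{x}\le\sup_i\bra F_i,x\ket\le\tn{x}.
\end{equation}
With $g$ as in Lemma \ref{Lkey}, define
$$
f_i(x)=\beta2^{-i}g(Tx)-\bra F_i,x\ket,\qquad f=\inf_if_i,\qquad A=\{x:f(x)\le-1\}.
$$
The family $(f_i)$ is equicontinuous at each point, so $f$ is continuous. By \eqref{net},
$$
-\tn{x}\le f(x)\le\beta-(1-\beta)\tn{x}.
$$
This gives both inclusions in Theorem \ref{T2}. In view of Lemma \ref{Llevel}, it remains to show that $f$ attains its minimum on no ball.

Suppose that $f$ attains its minimum $m$ over $B_r(y)$ at a point $c$. If $f_i(c)=m$ for some $i$, then $c$ also minimizes $f_i$ over $B_r(y)$, contrary to Lemma \ref{Lkey}. Hence there are indices $i_1<i_2<\dots$ with $f_{i_k}(c)\to m$, that is, $\bra F_{i_k},c\ket\to-m$. On the other hand, for every $i$,
$$
m\le\inf_{B_r(y)}f_i\le\beta2^{-i}-\bra F_i,y\ket-r .
$$
It follows that $\liminf_k\bra F_{i_k},c-y\ket\ge r$. As $\tn{c-y}\le r$, we conclude that $\bra F_{i_k},c-y\ket\to\tn{c-y}=r$. By Theorem \ref{Sm}(2) the sequence $(F_{i_k})$ converges in norm. This is impossible, since its terms are at least $\beta$ apart. \qed

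\section{Proof of Theorem \ref{T3}}

\noindent{\bf Auxiliary results}

In this section $X=\ell_2$, $\norm{\cdot}$ is the Euclidean norm, and the $\f_n$ are the coordinate functionals. Thus $T$ is the inclusion of $\ell_2$ into $c_0$, and we omit it from the notation.

\begin{lemma}\label{Lsmooth}
For any sequence $\gamma_n\in(0,\frac12]$ the function $g$ is of class $C^\infty$ on $\ell_2$, and each of its derivatives is bounded on $\ell_2$.
\end{lemma}

\begin{proof}
Below, $C$ and $C_j$ denote constants that may change from line to line and depend only on $\zeta$, $\omega$ and the order $j$ of differentiation.

\emph{Derivatives of $Q$.} Write $\theta_n=1-(1-\gamma_n)\zeta$, and for $v\in\ell_2$ put $S=\sum_{n\ge1}\zeta(v_n)$. Let $h^1,\dots,h^j$ be unit vectors. By the Leibniz rule, $D^jQ(v)[h^1,\dots,h^j]$ is the sum of the terms
$$
\prod_I\Bigl(\theta_{n(I)}^{(|I|)}(v_{n(I)})\prod_{i\in I}h^i_{n(I)}\Bigr)\cdot\prod_{\text{other }n}\theta_n(v_n)
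$$
over all partitions of $\{1,\dots,j\}$ into blocks $I$ and all assignments of distinct indices $n(I)\ge1$ to the blocks. Since $\theta_n\le e^{-\zeta/2}$ and $\zeta\le1$, the last product is at most $e^{-(S-j)/2}$.

As $\zeta\ge0$ and $\zeta''$ is bounded, we have $(\zeta')^2\le C\zeta$. So for a block $I=\{i\}$ the Cauchy--Schwarz inequality gives $\sum_n|\theta_n'(v_n)h^i_n|\le C\sqrt S$. For a block with $|I|\ge2$ the corresponding sum is at most $C_j\sum_n\prod_{i\in I}|h^i_n|\le C_j$. Hence
$$
\norm{D^jQ(v)}\le C_j(1+\sqrt S)^je^{-S/2},
$$
which is bounded independently of $v$.

\emph{Derivatives of $\Phi$.} After the substitution $\sigma=st$,
$$
\Phi(t,x)=e^{-2/t}\int_0^\infty\frac1t\,\omega\Bigl(\frac\sigma t\Bigr)Q\Bigl(\frac x\sigma\Bigr)\,d\sigma ,
$$
and the integrand vanishes unless $t/2<\sigma<t$. Differentiation in $t$ does not affect $Q(x/\sigma)$ and costs a factor $O(t^{-2})$. Differentiation in $x$ costs a factor $O(t^{-1})$. Therefore, for $0<t\le1$ and all $x\in\ell_2$,
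\begin{equation}\label{dPhi}
\norm{D^j\Phi(t,x)}\le C_jt^{-2j}e^{-2/t}\le C_jt .
\end{equation}

\emph{Derivatives of $\tau_k$.} Put $m_{k,j}=\sup_x\norm{D^j\tau_k(x)}$ for $j\ge1$, so that $m_{0,j}=0$. Apply the chain rule to $\tau_{k+1}(x)=\Phi(\tau_k(x),x)$. Every term of $D^j\tau_{k+1}$ contains a derivative of $\Phi$, and $D^j\tau_k$ occurs only in the term $\partial_t\Phi\cdot D^j\tau_k$. From \eqref{dPhi} and $\tau_k\le4^{-k}$ we obtain
$$
m_{k+1,j}\le C_j4^{-k}\Bigl(m_{k,j}+\Bigl(1+\sum_{1\le i<j}m_{k,i}\Bigr)^j\Bigr).
$$
In particular, all $m_{k,j}$ are finite. Suppose that the sequences $(m_{k,i})_k$ with $i<j$ are bounded. Since $C_j4^{-k}\le\frac12$ for large $k$, the sequence $(m_{k,j})_k$ is bounded as well, and then $m_{k,j}=O(4^{-k})$. By induction on $j$, the series \eqref{defg} converges uniformly on $\ell_2$ after any number of differentiations, and the sums are bounded.
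\end{proof}

\noindent{\bf Proof of the main assertion}

We may assume that $\e\le1$. Apply Lemma \ref{Lreg} with $\norm{\cdot}_0=\delta^{-1}\norm{\cdot}$ and small $\delta$. It gives a strictly convex, $2$-smooth norm $\tn{\cdot}$ that is $\e$-close to $\norm{\cdot}$ and flat along the coordinate functionals. Let $g$ be the corresponding function, and let $K\ge1$ be a bound for $\norm{D^2g}$. Put
$$
\eta=\frac1{8KR},\qquad G=\eta g,\qquad f(x)=G(x)-x_0,\qquad A=\{x:f(x)\le0\}.
$$
The function $G$ has the stated regularity by Lemma \ref{Lsmooth}. By Lemmas \ref{Lkey} and \ref{Llevel}, the set $A$ is antiproximinal in the norm $\tn{\cdot}$. This proves (1).

Since $G$ does not depend on $x_0$, we have $\norm{\nabla f}\ge1$ everywhere. Hence $N(a,A)$ is the ray spanned by $\nabla f(a)$ if $f(a)=0$, and it is $\{0\}$ if $f(a)<0$. Let $f(a)=0$ and $a'\in A$. Taylor's formula gives
$$
0\ge f(a')\ge\bra\nabla f(a),a'-a\ket-\frac{\eta K}2\norm{a'-a}^2 .
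$$
Consequently, for all $a,a'\in A$ and $p\in N(a,A)$,
$$
\bra p,a'-a\ket\le\frac{\norm{p}\,\norm{a'-a}^2}{16R}.
$$
If $p$ is a unit functional for either of the two norms, then $\norm{p}\le2$. Also $\norm{a'-a}\le2\tn{a'-a}$. So in either norm the right-hand side is at most the squared distance between $a$ and $a'$ divided by $2R$. Adding the same inequality with $a$ and $a'$ interchanged, we obtain \eqref{hypo}. Theorem \ref{Hilb} completes the proof of (2). \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C2}}

Take the function $f$ above, and suppose that $c$ is a local minimum point of $f+\lambda\tn{\cdot-y}^2$. The second summand has zero derivative at $y$, while $\nabla f(y)\ne0$. Hence $r=\tn{c-y}>0$. For $s\in(0,1)$, the ball with centre $c+s(y-c)$ and radius $sr$ contains $c$ and lies in $B_r(y)$. If $s$ is small, then on this ball
$$
f(x)\ge f(c)+\lambda\bigl(r^2-\tn{x-y}^2\bigr)\ge f(c).
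$$
This contradicts Lemma \ref{Lkey}. \qed

\end{document}
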